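# Hecke operators in half-integral weight from Jacobi's multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey constructed Hecke operators on geometric modular forms of half-integral weight. He showed that the construction works at indices prime to the level exactly when the index is a square, and that $U_{p^2}$ is completely continuous of norm at most $p^2$ on overconvergent forms. We give a short proof of both theorems. The modular unit they require is written as a finite product of values of one odd elliptic function. Gauss's lemma gives the square condition, and one elementary inequality gives both the divisor of the unit and the $p$-adic bound.

## 1. The theorems

Fix $N\ge1$ and an odd $k\ge1$, and put $\theta(q)=\sum_{n\in\mathbb Z}q^{n^2}$. Let $X=X_1(4N)$. Let $\Sigma$ be $\frac14$ times the pullback of the cusp $1/2$ of $X_1(4)$ under $(E,P)\mapsto(E,NP)$. Following Ramsey [R1], for a $\mathbb Z[1/2N]$-algebra $R$ put
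$$M_{k/2}(4N,R)=H^0\bigl(X_R,\mathcal O(\lfloor k\Sigma\rfloor)\bigr).$$
The *$q$-expansion* of a form $F$ is $F(\mathrm{Tate}(q),\zeta_{4N})\,\theta(q)^k$. The form has *character* $\chi$ if $F(E,dP)=\chi(d)F(E,P)$.

For $m$ prime to $4N$, let $X_m=X_1(4N,m)$ be the compactified curve of triples $(E,P,C)$ with $C$ cyclic of order $m$. Let $\pi_1,\pi_2:X_m\to X$ be the maps that forget $C$ and divide by $C$, and put
$$D=\pi_2^*\Sigma-\pi_1^*\Sigma .$$
To define a Hecke operator $F\mapsto\pi_{1*}(\pi_2^*F\cdot G)$ one needs a function $G$ with $\operatorname{div}G\ge kD$, that is, a section of $\mathcal O(\lfloor -kD\rfloor)$.

**Theorem A.** *Let $R\neq0$ be a $\mathbb Z[1/2Nm]$-algebra.*

1. *There is a nonzero $G$ on $X_{m,R}$ with $\operatorname{div}G\ge kD$ if and only if $m$ is a square. In that case these $G$ are the constant multiples of $\Theta_m^k$, for a function $\Theta_m$ with divisor $D$.*
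2. *For $m=l^2$ with $l$ prime, $T_{l^2}F=l^{-2}\pi_{1*}(\pi_2^*F\cdot\Theta_{l^2}^k)$ is an endomorphism of $M_{k/2}(4N,R)$ preserving characters. If $F$ has character $\chi$ and $q$-expansion $\sum a_nq^n$, then $T_{l^2}F$ has $q$-expansion $\sum b_nq^n$, where*
$$b_n=a_{l^2n}+\chi(l)\Bigl(\frac{-1}{l}\Bigr)^{\frac{k-1}2}l^{\frac{k-3}2}\Bigl(\frac nl\Bigr)a_n+\chi(l^2)\,l^{k-2}a_{n/l^2}.$$

Now let $p\nmid4N$ be prime and let $K\subseteq\mathbb C_p$ be a complete subfield. Let $A$ lift the Hasse invariant: take $A=E_{p-1}$ for $p\ge5$, and $A=2E_2(q^2)-E_2(q)$ for $p=3$. Put
$$X(r)=\{|A|\ge r\}\subseteq X_K^{\rm an},\qquad M(r)=M_{k/2}(4N,K,r)=H^0\bigl(X(r),\mathcal O(\lfloor k\Sigma\rfloor)\bigr).$$
The space $X(r)$ is affinoid (in Berkovich's sense if $r\notin p^{\mathbb Q}$). The Banach norm $\|F\|$ on $M(r)$ is the supremum of $|F|$ over the points of good reduction. By the maximum principle this is also the norm given by the integral model of the line bundle; see [R2, §2.3].

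**Theorem B.** *For $p^{-p/(p+1)}<r\le1$ there is an endomorphism $U_{p^2}$ of $M(r)$, of norm at most $p^2$, acting on $q$-expansions by $\sum a_nq^n\mapsto\sum a_{p^2n}q^n$. It is completely continuous if $r<1$.*

This range includes Ramsey's range $r>p^{-1/p(p+1)}$. The condition $r<1$ appears in [R1, §8], although it is omitted in the introduction there.

### Previous work

Over $\mathbb C$, the formula for $b_n$ is due to Shimura [Sh]. Theorems A and B are the two main theorems of [R1], where the $p$-adic theory is developed for $p\ge5$. I know of no earlier simplification of that proof. The sequel [R2] extends complete continuity to $p$-adic weights, but takes its theta unit from [R1]. Candelori [C1, C2] gives a different algebraic theory of half-integral weight and of the theta multiplier, using line bundles on moduli stacks.

Ramsey starts from the analytic function $\theta(q^{1/m})/\theta(q)$ and uses:

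- the transformation law of $\theta$, with its exact multiplier, to find when this function descends to $X_m$;
- GAGA and the $q$-expansion principle to define it over $\mathbb Z[1/2m]$;
- transformation formulas to expand it at three types of cusps (two of these calculations are omitted);
- the Katz–Mazur model of $X_{p^2}$ at $p$, its Cohen–Macaulay property, and expansions on each component of its non-reduced special fibre, to bound the norm.

### What is new

The contribution is a proof that uses none of these four steps. We define $\Theta_m$ by a finite product, which is a unit over $\mathbb Z[1/2m]$ by inspection. One inequality, Lemma 2, gives its divisor when applied at the cusps and the norm bound when applied at $p$. The one delicate constant in the formula for $b_n$ is then forced by the fact that the space of weight $1/2$ and level $4$ is one-dimensional.

The ingredients of the product are classical. Lemma 1 is Jacobi's formula for the multiplier of a transformation [J]; see [MS] for a modern version on Edwards curves. Applying Gauss's lemma to a half-product of an odd periodic function is Eisenstein's idea [E].

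We use the basic theory of modular curves with level invertible on the base, and of the Tate curve [KM]. We also use the textbook formulas for $\operatorname{sn}$ recalled in (3). For Theorem B we use, as Ramsey does, the canonical subgroup theorem, stated in §5.

## 2. Jacobi's multiplier

Let $E$ be an elliptic curve over a $\mathbb Z[1/2]$-algebra and let $P$ be a point of order $4$. Locally write $E$ as $v^2=(\text{monic cubic in }u)$ with $2P=(0,0)$. The tangent at $P$ passes through $(0,0)$, and a unique rescaling makes it the line $v=2u$. So $(E,P)$ has a unique model
$$v^2=u(u-e)^2+4u^2,\qquad P=(e,2e).$$
Put $\lambda=1-e$. The discriminant is $2^8\lambda(1-\lambda)^4$, and
$$j=\frac{16(1+14\lambda+\lambda^2)^3}{\lambda(1-\lambda)^4}.\tag{1}$$
Thus $\lambda$ identifies $X_1(4)$ with $\mathbb P^1$ over $\mathbb Z[1/2]$.

Define
$$x=\frac{2u}{v},\qquad \omega=-\frac{du}{v},\qquad h(z)=\frac{x(z)}{x(z+P)}.$$
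The function $x$ is odd, with $x(P)=1$ and $(dx/\omega)(0)=1$. It has simple zeros at $0$ and $2P$, and simple poles at the other two points of order $2$. Comparing divisors and values at $P$ gives $x(2P-z)=x(z)$. Hence **$h$ is odd, and its zeros and poles lie in $E[4]$.**

The equation of $E$ gives $4(x^{-2}-1)=(u-e)^2/u$ and $4(x^{-2}-\lambda)=(u+e)^2/u$. Differentiating the first identity and squaring, we get
$$(dx/\omega)^2=(1-x^2)(1-\lambda x^2).\tag{2}$$

Over $\mathbb C$, take $(E,P)=(\mathbb C^\times/q^{\mathbb Z},i)$ with coordinate $t=e^{i\alpha}$. Then $x$ is Jacobi's function $\operatorname{sn}(\theta(q)^2\alpha)$ of nome $q$, since the two have the same divisor and the same value at $P$. The standard formulas [DLMF, §§20.5, 22.2, 22.4] give
$$
\begin{gathered}
\lambda=16q+\cdots,\qquad \omega=\theta(q)^2\,\frac{dt}{it},\\
h(t)=i\,\frac{1-t^2}{1+t^2}\prod_{n\ge1}\frac{(1-(-q)^nt^2)(1-(-q)^nt^{-2})}{(1+(-q)^nt^2)(1+(-q)^nt^{-2})}.
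\end{gathered}\tag{3}
$$
By (1), the two cusps of width one are $\lambda=0$ and $\lambda=\infty$. The first is the cusp $\infty$, so the second is the cusp $1/2$. Therefore **$4\Sigma$ is the polar divisor of $\lambda$.**

For a point $Q$ of odd order $m$, with $m$ invertible on the base, define
$$\boxed{\ \Theta_m(E,P,Q)=\prod_{a=1}^{(m-1)/2}h(aQ).\ }$$
This is a unit, because the points $aQ$ are disjoint from $E[4]$.

In the next two lemmas the base is an algebraically closed field $L$ of characteristic $0$. Let $\varphi:E\to E'=E/\langle Q\rangle$ be the quotient map, and let $\lambda',x',\omega'$ be attached to $(E',\varphi(P))$.

**Lemma 1.** $\varphi^*\omega'=(-1)^{(m-1)/2}\,\Theta_m^2\,\omega$.

*Proof.* We have
$$x'(\varphi(z))=\prod_{S\in\langle Q\rangle}\frac{x(z+S)}{x(P+S)},$$
since both sides have the same divisor and equal $1$ at $P$. Divide by $x(z)$ and set $z=0$. This gives $\varphi^*\omega'/\omega=\prod_{S\ne0}h(S)$. Now pair $S$ with $-S$. ∎

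**Lemma 2.** *For every non-archimedean absolute value on $L$ with $|2|=1$,*
$$|\Theta_m|^4\max(1,|\lambda'|)\le\max(1,|\lambda|).$$

*Proof.* The field $L(x)$ is the fixed field of the involution $z\mapsto2P-z$, and this involution fixes $x'\circ\varphi$. So $x'\circ\varphi=\psi(x)$ for an odd rational function $\psi$. By (2) and Lemma 1,
$$\Theta_m^4\,(1-\psi^2)(1-\lambda'\psi^2)=(d\psi/dx)^2\,(1-x^2)(1-\lambda x^2).\tag{4}$$

Give $L(x)$ the Gauss absolute value, which on a polynomial is the largest absolute value of a coefficient. The quotient rule gives $|d\psi/dx|\le|\psi|$.

If $w\in L(x)$ is odd, the isometry $x\mapsto-x$ shows that $|1+w|=|1-w|$. The sum and difference of $1+w$ and $1-w$ are $2$ and $2w$, so this common value is $\max(1,|w|)$. Hence $|1-w^2|=\max(1,|w|^2)$.

Apply this in (4) with $w=\psi$ and $w=\sqrt{\lambda'}\,\psi$:
$$|\Theta_m|^4\max(1,|\psi|^2)\max(1,|\lambda'||\psi|^2)\le|\psi|^2\max(1,|\lambda|).$$
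The product of the two maxima on the left is at least $|\psi|^2\max(1,|\lambda'|)$. Cancel $|\psi|^2$. ∎

## 3. Proof of Theorem A(1)

From now on $P$ has order $4N$, and we apply §2 to $NP$. Work over $\mathbb Z[1/2Nm]$. View $\widetilde X=X_1(4Nm)$ as the curve of triples $(E,P,Q)$. It is smooth and proper with geometrically connected fibres. Away from the cusps it is an étale Galois cover of $X_m$, with group $(\mathbb Z/m)^\times$ acting on $Q$. We write $D$ also for its pullback to $\widetilde X$.

**The divisor.** Apply Lemma 2 to the valuation of $\mathbb C(\widetilde X)$ at each cusp, extended to an algebraic closure. Since $4\Sigma$ is the polar divisor of $\lambda$, the lemma says that $\operatorname{div}\Theta_m\ge D$. Both sides have degree $0$, because $\deg\pi_1=\deg\pi_2$. Hence
$$\operatorname{div}\Theta_m=D.$$
As $\Theta_m$ is a unit away from the cusps over $\mathbb Z[1/2Nm]$, its divisor has no vertical components. So the equality holds over that ring, and then over $R$ by base change.

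**The character.** Let $b$ be prime to $m$. Multiplication by $b$ permutes the residues $1,\dots,\frac{m-1}2$ up to signs. The product of these signs is the Jacobi symbol $(\frac bm)$. This is Schering's form of Gauss's lemma.

(To see it, multiply the congruences for the residues of a given additive order $d>1$. They contribute a sign congruent to $b^{\#(\mathbb Z/d)^\times/2}$ modulo $d$. By Euler's criterion this sign is $(\frac b\ell)$ if $d$ is a power of a prime $\ell$, and is $1$ otherwise.)

Since $h$ is odd, it follows that
$$\Theta_m(E,P,bQ)=\Bigl(\frac bm\Bigr)\Theta_m(E,P,Q).\tag{5}$$

**Conclusion.** Suppose $\operatorname{div}G\ge kD$ on $X_{m,R}$. Then $G/\Theta_m^k$ is regular on $\widetilde X_R$, so it is a constant $c\in R$.

If $m$ is not a square, choose $b$ with $(\frac bm)=-1$. As $k$ is odd, (5) gives $c=-c$, so $G=0$. If $m$ is a square, (5) shows that $\Theta_m$ descends to $X_m$, where it has divisor $D$. ∎

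## 4. Proof of Theorem A(2)

The function $\pi_2^*F\cdot\Theta_{l^2}^k$ has divisor at least $-k\pi_1^*\Sigma$. A trace is a sum of conjugates, so it preserves bounds on poles, including fractional ones. Thus $T_{l^2}$ is defined by maps of sheaves over $\mathbb Z[1/2Nl]$, and by base change it acts on $M_{k/2}(4N,R)$. It preserves characters because $\Theta_{l^2}$ depends only on $(E,\pm NP,C)$.

The values of $\Theta_{l^2}$ on $\mathrm{Tate}(q)$ are Laurent series in $q^{1/l^2}$ over $\mathbb Z[1/2l,\zeta_{4l^2}]$, independent of $R$. We may therefore compute them over $\mathbb C$, with $\zeta_4=i$ and $\xi=e^{2\pi i/l^2}$.

The cyclic subgroups $C$ of order $l^2$ are listed below. In each case the quotient map is $t\mapsto t^\nu$, onto $\mathrm{Tate}(q_C)$.

| generator $Q$ of $C$ | $\nu$ | $q_C$ | $c_C$ |
|---|---|---|---|
| $\xi^jq^{1/l^2}$, $\ 0\le j<l^2$ | $1$ | $\xi^jq^{1/l^2}$ | $1$ |
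| $\xi^jq^{1/l}$, $\ 0<j<l$ | $l$ | $\xi^{lj}q$ | $(\frac jl)\,c$ |
| $\xi$ | $l^2$ | $q^{l^2}$ | $l$ |

Lemma 1 and the formula for $\omega$ in (3) give
$$\Theta_{l^2}(\mathrm{Tate}(q),i,C)=c_C\,\frac{\theta(q_C)}{\theta(q)},\qquad c_C^2=\pm\nu .\tag{6}$$
To check the last column of the table, let $q\to0$. By (3), $h(e^{i\alpha})\to\tan\alpha$, while $h(e^{i\alpha}q^s)\to i\operatorname{sgn}(s)$ for $0<|s|<\frac12$.

- In the first row every factor $h(aQ)$ tends to $i$, so $c_C=i^{(l^2-1)/2}=1$.
- In the second row the factors with $l\nmid a$ have limits independent of $j$. The others give $\prod_{b=1}^{(l-1)/2}\tan(2\pi jb/l)$. By Gauss's lemma, $c_C=(\frac jl)c$ with $c$ independent of $j$.
- In the third row $c_C=\prod_{a=1}^{(l^2-1)/2}\tan(2\pi a/l^2)$. The number of negative factors is $(l^2-1)/4$, which is even. So $c_C>0$, and (6) gives $c_C=l$.

Let $f(q)=\sum a_nq^n$ be the $q$-expansion of $F$. By (6), that of $T_{l^2}F$ is
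$$l^{-2}\sum_C\chi(\nu)\,c_C^k\,f(q_C).$$
Let $\gamma=\sum_{j=1}^{l-1}(\frac jl)\xi^{lj}$ be the Gauss sum, so that $\gamma^2=(\frac{-1}l)l$. Summing row by row gives
$$b_n=a_{l^2n}+\chi(l)\,\frac{c^k\gamma}{l^2}\Bigl(\frac nl\Bigr)a_n+\chi(l^2)\,l^{k-2}a_{n/l^2}.\tag{7}$$

It remains to find $c$, which does not depend on $N$ or $k$. Take $N=k=1$, $R=\mathbb C$ and $F=1$, so that $f=\theta$. Here $\lfloor\Sigma\rfloor=0$, so $T_{l^2}F$ is constant. Its $q$-expansion is therefore a multiple of $\theta$, and $b_1=2b_0$. By (7) this reads
$$2+2c\gamma/l^2=2(1+1/l).$$
Hence $c\gamma=l$ and $c^2=(\frac{-1}l)l$. For any odd $k$ we get $c^k\gamma=l\bigl((\frac{-1}l)l\bigr)^{(k-1)/2}$, and (7) becomes the stated formula. ∎

## 5. Proof of Theorem B

We use the canonical subgroup theorem of Katz and Lubin in the following form ([K, Ch. 3]; [B, §3, especially Theorem 3.3]).

> For $r>p^{-p/(p+1)}$, the forgetful map $X_p\to X$ has an analytic section $(E,P)\mapsto(E,P,H(E))$ over $X(r)$, with $H(\mathrm{Tate}(q))=\mu_p$. If $B\ne H(E)$ is a subgroup of order $p$, then $|A(E/B)|=|A(E)|^{1/p}$ and $H(E/B)=E[p]/B$.

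**The operator.** Let $W$ be the part of $X_{p^2}^{\rm an}$ over $X(r)$ where $C[p]\ne H(E)$. A section of a finite map of smooth curves has open and closed image. So $W$, with its cusps, is a union of connected components of $\pi_1^{-1}X(r)$, and is finite flat over $X(r)$.

Since $C$ is cyclic, $C/C[p]\neq E[p]/C[p]$. Applying the theorem twice gives $\pi_2(W)\subseteq X(s)$, where $s=r^{1/p^2}\ge r$. As $\operatorname{div}\Theta_{p^2}=D$, the formula
$$F\longmapsto p^{-2}\operatorname{Tr}_{W/X(r)}\bigl(\pi_2^*F\cdot\Theta_{p^2}^k\bigr)\tag{8}$$
defines a map $M(s)\to M(r)$. Let $U_{p^2}$ be the restriction $M(r)\to M(s)$ followed by (8).

**The $q$-expansion.** On the Tate curve, $W$ selects the first row of the table, with $l=p$. So $U_{p^2}F$ has $q$-expansion
$$p^{-2}\sum_{j=0}^{p^2-1}f(\xi^jq^{1/p^2})=\sum a_{p^2n}q^n.$$

**The norm.** If $E$ has good reduction, then $|\lambda|\le1$ by (1), so Lemma 2 gives $|\Theta_{p^2}(E,P,C)|\le1$. The curves $E/C$ also have good reduction. Hence each term of the trace in (8) has absolute value at most $\|F\|$. So (8), and therefore $U_{p^2}$, has norm at most $|p^{-2}|=p^2$.

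**Complete continuity.** If $r<1$, then $s>r$, and it suffices to know that the restriction $M(r)\to M(s)$ is completely continuous. We recall a proof of this standard fact.

Let $\Delta$ be the discriminant form. The function $J=\Delta^{p-1}/A^{12}$ is a finite map $X_K\to\mathbb P^1_K$. We have $|\Delta|=1$ at points of good reduction, and $|A|=1>|\Delta|$ elsewhere. Hence $X(r)=\{|J|\le r^{-12}\}$, and likewise for $s$.

The vector bundle $J_*\mathcal O(\lfloor k\Sigma\rfloor)$ is free over $\mathbb A^1_K$. In a basis, $M(r)\to M(s)$ is a finite direct sum of copies of the restriction of power series from the closed disc of radius $r^{-12}$ to the strictly smaller disc of radius $s^{-12}$. That map is the norm limit of its finite-rank truncations. ∎
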